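# When are school admissions reforms fair in equilibrium?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many admissions systems have replaced the Boston mechanism with the Gale-Shapley mechanism, or have raised the number $k$ of schools that a student may list. We evaluate these reforms when students are strategic and uncertain about each other. Our measure counts blocking students by the size of their losses, and allows a school to be written off at the cost of its seats. If outside options are dispersed, then in every Bayes-Nash equilibrium of the constrained Gale-Shapley mechanism this measure, per student, tends to zero as $k$ grows. The bound does not depend on the number of schools, their capacities, or the distribution of preferences. It covers all blocking pairs under a common priority. Under arbitrary priorities it covers those that survive in every matching that is stable for the submitted lists. For unassigned students, no assumption on outside options is needed. The Boston mechanism has no such guarantee at any list length. We also show that the guarantee can fail without dispersed outside options, or with too much aggregate uncertainty.

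## 1. Introduction

Admissions authorities in England, Chicago, Ghana and elsewhere have reformed their rules in two ways (Pathak and Sönmez, 2013). Some abandoned the Boston mechanism, or a relative of it, for the Gale-Shapley mechanism. Others lengthened the list that students may submit. Most kept a ranking constraint. Their outcomes can therefore still have *blocking students*, who prefer a school that has an empty seat or has admitted someone with lower priority.

Bonkoungou and Nesterov (2025) ask whether these reforms made admissions fairer. They prove that a longer list never increases the number of blocking students under Gale-Shapley, and that constrained Gale-Shapley is stable whenever constrained Boston is. In these comparisons every student submits her $k$ favorite schools. A student who expects those schools to reject her has good reason not to do so.

The classical equilibrium analysis gives the opposite ranking. With complete information, every pure Nash equilibrium of Boston is stable, while constrained Gale-Shapley can have unstable equilibria (Ergin and Sönmez, 2006; Haeringer and Klijn, 2009). But under complete information students know where they will be admitted, and one application is enough. The length of the list matters because students are uncertain.

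Our first goal is a fairness guarantee that holds under uncertainty in every equilibrium. Students' types are independent given an aggregate state from a finite set $Z$, and their distributions are otherwise arbitrary. We show that the expected instability per student under constrained Gale-Shapley is at most

$$6\left(\frac{|Z|\ln k}{\delta^2k}\right)^{1/3}.$$

This holds when each student learns her outside option after applying and that option has density at least $\delta$. For unassigned students, it holds with $\delta=1$ and no assumption on outside options. If outside options are known in advance and students are ex ante identical, instability still vanishes, at a slower rate. Under Boston, it can stay above a positive constant for every $k$.

Our second goal is to find what this guarantee rests on. Without dispersed outside options, every $k$ admits a market with independent types and a common priority in which all equilibria are far from stable. The same is true with dispersed outside options and $12k$ aggregate states. What the list must be long relative to is thus the amount of aggregate uncertainty, not the number of schools.

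Our bounds are worst-case guarantees. They do not say that each reform helps in each market, and their constants make them informative only for large $k$.

**Related literature.** Arribillaga, Neme and Torres-Martínez (2026) extend the comparisons of Bonkoungou and Nesterov to all mechanisms that are stable for the truncated preferences, again under truthful reports. They show that the blocking students of the school-optimal one are exactly the students who can manipulate constrained Gale-Shapley. Our robust blocking pairs are the analogous notion for arbitrary lists.

The closest equilibrium results concern a fixed set of schools whose capacities grow. In that limit, Fack, Grenet and He (2019) construct asymptotically stable equilibria with costly applications. Artemov, Che and He (2023) prove asymptotic stability of all approximate equilibria of the unconstrained mechanism, provided types have full support and students are truthful with positive probability. These papers count all blocking students, which is a stricter measure than ours. Their arguments rely on cutoffs becoming deterministic, while in our markets cutoffs can stay random and each school can have one seat.

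Gimbert, Mathieu and Mauras (2021) study existence and computation of equilibria under a ranking constraint. Ashlagi, Braverman, Kanoria and Shi (2020) and Agarwal and Cole (2023) design short lists, with approximate incentive guarantees, for structured families of random utilities. We know of no earlier bound of this kind that holds for all equilibria, uniformly over markets.

Weighting instability by utility follows the spirit of Jagadeesan et al. (2021). Our concentration lemma is an exponential-moment argument in the style of Maurey (1991). Our counterexamples use the induced matchings of the hypercube. Graphs made of large induced matchings are a known obstacle to sparsifying matching problems (Goel, Kapralov and Khanna, 2012).

Section 2 presents the model, Section 3 compares the mechanisms, and Section 4 examines the role of uncertainty. Proofs are in the Appendix.

## 2. Model

A **market** consists of:

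- a set $I$ of $n$ students;
- a set $S$ of $m\le n$ schools, with capacities $q_s\ge1$;
- a random state $z$ in a finite set $Z$;
- for each student $i$, a random type $\theta_i$, the types being independent given $z$.

The type $\theta_i$ specifies a score $x_{is}\in\mathbb R$ and a utility $u_{is}\in[0,1]$ at each school. It also specifies a distribution $F_i$ on $[0,1]$ for the student's outside option, and may contain a signal about $z$. A higher score means a higher priority. Almost surely, no two students tie at a school. Fixed priorities correspond to deterministic scores. The market has a **common priority** if all schools rank the students alike.

Each student observes her own type and submits an ordered list $L_i$ of at most $k$ schools. Her outside option $o_i$ is then drawn from $F_i$, independently of everything else. She withdraws from the listed schools with $u_{is}\le o_i$, and the mechanism is run on the **retained lists**. Her payoff $U_i$ is $u_{is}$ if she is assigned to $s$, and $o_i$ if she is unassigned. When $F_i$ is a point mass, the outside option is known in advance and this is the usual game. An **equilibrium** is a Bayes-Nash equilibrium, possibly mixed.

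### 2.1. Mechanisms

*Gale-Shapley.* Under $GS^k$, students apply down their retained lists. Each school holds its highest-scoring applicants so far, up to its capacity, and rejects the others. The process ends when no rejected student has a school left to try. Under a common priority this is serial dictatorship.

*Boston.* Under $\beta^k$, in round $r$ each unassigned student applies to the $r$th school on her retained list. Each school permanently admits its highest-scoring applicants of that round, up to its remaining capacity.

### 2.2. Measuring unfairness

A pair $(i,s)$ is **blocking** if $u_{is}>U_i$ and $s$ has an empty seat or a student with a lower score than $i$. Its **loss** is $u_{is}-U_i$.

**Definition 1.** The **instability** of a set $\mathcal B$ of blocking pairs is

$$\min_{X\subseteq S}\ \Big(\sum_{s\in X}q_s+\sum_{i\in I}\max\{u_{is}-U_i:(i,s)\in\mathcal B,\ s\notin X\}\Big),$$

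where an empty maximum is zero. We write $\mathcal I$ for the instability of the set of all blocking pairs.

With $X=\emptyset$, this counts blocking students, each weighted by her largest loss. If $\mathcal I\le\alpha^2n$, then after setting aside schools with at most $\alpha^2n$ seats, at most $\alpha n$ students have a loss of $\alpha$ or more. Conversely, $\mathcal I$ is at least the total loss of any **disjoint** pairs, meaning pairs that share no student and no school.

Some write-off is unavoidable, because a single empty seat can make half of the students blocking.

**Example 1.** Each of $2m$ students values each of $m$ one-seat schools at 1, and outside options are below 1. By symmetry, listing $k$ uniformly random schools is an equilibrium. Fix $k$ and let $m$ grow. With probability tending to one, some school is on no list, and then at least $m$ students are blocking.

One more distinction is needed when priorities differ across schools. The **cutoff** of a school is the lowest score it admits if it is full, and $-\infty$ otherwise. Let $\kappa_s$ be the highest cutoff of $s$ among the matchings that are stable for the retained lists.

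**Definition 2.** A blocking pair $(i,s)$ of $GS^k$ is **robust** if $x_{is}>\kappa_s$. We write $\mathcal I^*$ for the instability of the robust pairs, and $\mathcal I^*_\emptyset$ for that of the robust pairs whose student is unassigned.

If the retained lists have a unique stable matching, then $\mathcal I^*=\mathcal I$. This is always so under a common priority. The other pairs are the ones familiar from complete information (Haeringer and Klijn, 2009), and longer lists do not remove them.

**Example 2.** Schools $s$ and $t$ have one seat each. Students $j$ and $\ell$ value both at 1, and list $(s,t)$ and $(t,s)$ respectively. Student $i$ values only $s$ and lists nothing. School $s$ ranks $\ell,i,j$ in this order, and $t$ ranks $j$ above $\ell$. The pair $(i,s)$ is blocking but not robust. The lists form an equilibrium for every $k\ge2$, since an application by $i$ would start a chain of rejections that ends with her own.

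## 3. Comparison of mechanisms

### 3.1. Unassigned students

Under truthful reports, all blocking students of $GS^k$ are unassigned (Bonkoungou and Nesterov, 2025). We begin with unassigned students, for whom no further assumption is needed.

**Theorem 1.** *Let $k\ge2$. In every market and every equilibrium of $GS^k$,*

$$\mathbb E\,\mathcal I^*_\emptyset\le 6n\left(\frac{|Z|\ln k}{k}\right)^{1/3}.$$

The intuition has two parts. First, a student who chooses her list optimally would gain at most $1/k$ in expectation from adding any one school. This alone says little, since she may have omitted thousands of schools.

Second, the market limits how many omitted schools can matter. Call a school realistic for a student if its cutoff is below her score with non-negligible probability. Suppose that many often-unassigned students wanted the same realistic school. By the first part, almost none of them could be unassigned when its cutoff is low. Adding one student leaves at most one more student unassigned, and this makes such a large collective swing too improbable. So each school matters to only a few of these students, and each of them loses at most $1/k$ there in expectation.

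### 3.2. All students

Strategic students list safe schools, so assigned students can be blocking too. Say that a distribution on $[0,1]$ is **$\delta$-dispersed**, for $\delta\in(0,1]$, if it gives each interval probability at least $\delta$ times its length. For instance, a student may receive a uniformly distributed outside offer with probability $\delta$, and no offer otherwise.

**Theorem 2.** *(i) Let $k\ge2$ and suppose that every $F_i$ is $\delta$-dispersed. In every equilibrium of $GS^k$,*

$$\mathbb E\,\mathcal I^*\le 6n\left(\frac{|Z|\ln k}{\delta^2k}\right)^{1/3}.$$

*(ii) Suppose that types are independent and identically distributed and outside options are known in advance. Suppose also that the distribution of $o_i$, given $i$'s scores and utilities, is $\delta$-dispersed. There is $k_0$, depending only on $\delta$, such that for $k\ge k_0$, in every symmetric equilibrium of $GS^k$,*

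$$\mathbb E\,\mathcal I^*\le 35n\sqrt{\frac{\ln\ln k}{\ln k}}.$$

In part (i), a student with a disappointing assignment would have been unassigned had her outside option been better. This carries the argument of Theorem 1 over to her. Part (ii) is harder, because a student with a better outside option submits a different list. We use a correlation inequality to show that this other list also fails with non-negligible probability.

### 3.3. The Boston mechanism

**Theorem 3.** *There is a constant $c>0$ and there are arbitrarily large markets such that, for every $k$, every equilibrium of $\beta^k$ has $\mathbb E\,\mathcal I\ge cn$. These markets have a common priority, independent and identically distributed types, and uniform outside options. The conclusion holds whether outside options are learned before or after applying, and even if only unassigned students are counted.*

Under Boston, a student who gambles on her first choice puts her priority at her second choice at risk. A longer list does not remove that risk. Under uncertainty, the two kinds of reform are therefore complements: longer lists give a vanishing bound once Boston has been replaced, and not before.

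## 4. Stability and uncertainty

The next result shows the limits of Theorems 1 and 2(i).

**Theorem 4.** *For every $k\ge2$, each of the following holds in every equilibrium of $GS^k$ in some market with a common priority.*

*(i) There is one state, all outside options are zero, and $\mathbb E\,\mathcal I^*\ge n/50$.*

*(ii) There are $12k$ states, every $F_i$ is uniform, and $\mathbb E\,\mathcal I^*_\emptyset\ge n/96$.*

*(iii) There is one state, every $F_i$ is uniform, and $\mathbb E\,\mathcal I^*_\emptyset\ge n/(32k)$.*

Part (i) shows that independence of types is not enough. In its proof, the random choices of a negligible group of students are transmitted along long rejection chains and act as an aggregate shock. Dispersed outside options interrupt such chains. Part (ii) shows that, up to the logarithm, Theorems 1 and 2(i) identify how fast $k$ must grow with the number of states. Part (iii) shows that the worst-case decay in $k$ is no faster than $1/k$.

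**Corollary 1.** *Consider markets with one state, a common priority and $\delta$-dispersed distributions $F_i$. For $k\ge2$, the supremum of $\mathbb E\,\mathcal I/n$ over these markets and their equilibria lies between $1/(32k)$ and $6(\ln k/(\delta^2k))^{1/3}$ under $GS^k$. Under $\beta^k$ it is at least $c$.*

## 5. Conclusions

With dispersed outside options, adopting Gale-Shapley and lengthening the list yields a fairness guarantee that survives strategic behavior. The guarantee holds for any number of schools and any capacities. The Boston mechanism, although stable in pure equilibria under complete information, offers no such guarantee under uncertainty.

Three questions remain open. We do not know the exact worst-case rate between $k^{-1}$ and $k^{-1/3}$. We do not know whether dispersed outside options are needed when types are identically distributed. Finally, our proof does not cover the Chinese parallel mechanisms of Chen and Kesten (2017).

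## References

Agarwal, I. and Cole, R. (2023). Stable matching: Choosing which proposals to make. *ICALP*. arXiv:2204.04162.

Arribillaga, R. P., Neme, P. and Torres-Martínez, J. P. (2026). Instability in constrained school choice. arXiv:2612.22354.

Artemov, G., Che, Y.-K. and He, Y. (2023). Stable matching with mistaken agents. *Journal of Political Economy Microeconomics* 1.

Ashlagi, I., Braverman, M., Kanoria, Y. and Shi, P. (2020). Clearing matching markets efficiently: Informative signals and match recommendations. *Management Science* 66.

Bonkoungou, S. and Nesterov, A. (2025). When do reforms meet fairness concerns in school admissions? Preprint version: arXiv:2009.05245.

Chen, Y. and Kesten, O. (2017). Chinese college admissions and school choice reforms: A theoretical analysis. *Journal of Political Economy* 125.

Dubins, L. and Freedman, D. (1981). Machiavelli and the Gale-Shapley algorithm. *American Mathematical Monthly* 88.

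Ergin, H. and Sönmez, T. (2006). Games of school choice under the Boston mechanism. *Journal of Public Economics* 90.

Fack, G., Grenet, J. and He, Y. (2019). Beyond truth-telling: Preference estimation with centralized school choice and college admissions. *American Economic Review* 109.

Gimbert, H., Mathieu, C. and Mauras, S. (2021). Constrained school choice with incomplete information. arXiv:2109.09089.

Goel, A., Kapralov, M. and Khanna, S. (2012). On the communication and streaming complexity of maximum bipartite matching. *SODA*.

Haeringer, G. and Klijn, F. (2009). Constrained school choice. *Journal of Economic Theory* 144.

Jagadeesan, M., Wei, A., Wang, Y., Jordan, M. and Steinhardt, J. (2021). Learning equilibria in matching markets from bandit feedback. *NeurIPS*.

Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge University Press.

Maurey, B. (1991). Some deviation inequalities. *Geometric and Functional Analysis* 1.

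McVitie, D. and Wilson, L. (1971). The stable marriage problem. *Communications of the ACM* 14.

Pathak, P. and Sönmez, T. (2013). School admissions reform in Chicago and England: Comparing mechanisms by their vulnerability to manipulation. *American Economic Review* 103.

Roth, A. (1982). The economics of matching: Stability and incentives. *Mathematics of Operations Research* 7.

Roth, A. (1986). On the allocation of residents to rural hospitals: A general property of two-sided matching markets. *Econometrica* 54.

## Appendix: Proofs

We use four known results.

- The Gale-Shapley outcome does not depend on the order in which applications are made (McVitie and Wilson, 1971).
- The unconstrained mechanism is strategy-proof for students (Dubins and Freedman, 1981; Roth, 1982).
- Each school fills the same number of seats in all stable matchings (Roth, 1986).
- Harris inequality: for a Poisson process, events that are preserved by adding points are positively correlated (Last and Penrose, 2017, Chapter 20). Hence the probability of a finite intersection of such events is at least the product of their probabilities.

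### Appendix A: Preliminary lemmas

For $J\subseteq I$, let $\mathrm{Un}(J)$ be the set of students in $J$ who are unassigned when Gale-Shapley is run on the retained lists of $J$ alone. The **menu** $M_i$ is the set of schools $s$ that $i$ would obtain if her retained list were $(s)$. It depends only on her scores and on the other students. Let $B_i$ be her highest utility in $L_i\cap M_i$, or 0 if this set is empty. Write $\tau_i=(\theta_i,L_i)$.

The first lemma is the rejection-chain observation that also underlies Theorem 1 of Bonkoungou and Nesterov (2025).

**Lemma 1.** *If $j\notin J$, then $\mathrm{Un}(J)\subseteq\mathrm{Un}(J\cup\{j\})$, and these sets differ by at most one student. In particular, adding students can only shrink a menu.*

*Proof.* Run the algorithm for $J$, and then let $j$ enter. From then on, one student applies at a time. The process stops when a student takes an empty seat or exhausts her list. Students who had exhausted their lists earlier stay unassigned. For the last claim, apply this to a market in which $i$ has the retained list $(s)$. ∎

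**Lemma 2.** *(i) Student $i$ obtains the first school on her retained list that belongs to $M_i$. She is unassigned if and only if $o_i\ge B_i$.*

*(ii) If $x_{is}>\kappa_s$, then $s\in M_i$.*

*Proof.* (i) By strategy-proofness, any school that she can obtain with some list is obtained by listing it alone. Also by strategy-proofness, any list gives her the first of its schools that she can obtain. Finally, no retained school is in $M_i$ exactly when $o_i\ge B_i$.

(ii) Suppose $s\notin M_i$, and let $\nu$ be the outcome when $i$ lists only $s$. Then $i$ is unassigned, $\nu$ is stable for the market without $i$, and $s$ is filled with scores above $x_{is}$. Starting from $\nu$, let $i$ apply down her actual retained list, and let rejected students continue down theirs. Cutoffs never fall in this process.

Consider a school that a student lists above her final outcome. Either she listed it above her outcome in $\nu$, or it rejected her during the process. In both cases its final cutoff exceeds her score. So the final matching is stable for the retained lists. Its cutoff at $s$ exceeds $x_{is}$, and hence $\kappa_s>x_{is}$. ∎

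**Lemma 3.** *In every equilibrium of $GS^k$, almost surely $U_i=\max(o_i,B_i)$ and, for every school $s$,*

$$\mathbb E\big[(u_{is}-U_i)^+\mathbf 1\{s\in M_i\}\mid\tau_i\big]\le 1/k.\tag{1}$$

*If $k\ge m$, the left side is zero.*

*Proof.* For a set $L$ of schools, let

$$V(L)=\mathbb E\big[\max(\{o_i\}\cup\{u_{is}:s\in L\cap M_i\})\mid\theta_i\big].$$

By Lemma 2(i), every ordering of $L$ gives at most this maximum in each realization, and ordering by utility attains it. So an equilibrium list $L$ maximizes $V$ among sets of size at most $k$, and $U_i=\max(o_i,B_i)$ almost surely.

The left side of (1) equals $V(L\cup\{s\})-V(L)$. This is zero if $s\in L$ or $|L|<k$, which covers the case $k\ge m$. Otherwise, note that in each realization there is at most one school whose removal from $L$ lowers the maximum, and it lowers it by at most 1. Hence some $a\in L$ has $V(L)-V(L\setminus\{a\})\le1/k$. Adding $s$ to a smaller set helps weakly more, so

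$$V(L\cup\{s\})-V(L)\le V\big((L\setminus\{a\})\cup\{s\}\big)-V(L\setminus\{a\})\le V(L)-V(L\setminus\{a\})\le1/k.\qquad∎$$

**Lemma 4.** *Let $\omega_1,\dots,\omega_n$ be independent and $I=\{1,\dots,n\}$. For each $J\subseteq I$, let $Y(J)$ be a bounded function of $(\omega_i)_{i\in J}$. Suppose that $0\le Y(J\cup\{j\})-Y(J)\le1$ for all $J$ and $j$. Let $\gamma\in(0,1)$, and let $\mathbf J$ contain each index with probability $1-\gamma$, independently of each other and of the $\omega_i$. For every event $G$ of positive probability,*

$$\mathbb E\,Y(\mathbf J)\le\mathbb E[Y(I)\mid G]+\frac1\gamma\ln\frac1{\mathbb P(G)}.$$

*Proof.* Write $\mathbb E_j$ for expectation given $\omega_1,\dots,\omega_j$. Define

$$Y_j=\mathbb E_j\,Y(\mathbf J\cup\{1,\dots,j\}),\qquad Y_j'=\mathbb E_{j}\,Y\big((\mathbf J\cup\{1,\dots,j-1\})\setminus\{j\}\big).$$

Then $Y_0=\mathbb E\,Y(\mathbf J)$ and $Y_n=Y(I)$. The variable $Y'_j$ does not depend on $\omega_j$. The difference $D_j=Y_j-Y_j'$ lies in $[0,1]$, and $Y_{j-1}=Y_j'+(1-\gamma)\mathbb E_{j-1}D_j$.

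By convexity, $e^{-\gamma D_j}\le1-(1-e^{-\gamma})D_j\le1-\gamma(1-\gamma)D_j$. Therefore

$$\mathbb E_{j-1}e^{-\gamma Y_j}\le e^{-\gamma Y_j'}\,e^{-\gamma(1-\gamma)\mathbb E_{j-1}D_j}=e^{-\gamma Y_{j-1}}.$$

Iterating and using Jensen's inequality gives

$$\mathbb P(G)\,e^{-\gamma\mathbb E[Y(I)\mid G]}\le\mathbb E\,e^{-\gamma Y(I)}\le e^{-\gamma Y_0}.$$

Taking logarithms completes the proof. ∎

### Appendix B: Proofs of Theorems 1 and 2

In the next two lemmas we fix a strategy profile and condition on the state $z$. The pairs $\omega_i=(\tau_i,o_i)$ are then independent. Fix $\varepsilon\in(0,1/2]$ and let $\gamma=\sqrt{\varepsilon\ln(1/\varepsilon)}$. Note that $\varepsilon\le\gamma<1$.

Let $t_s$ be the least $t\in[-\infty,\infty)$ with $\mathbb P(\kappa_s\le t)\ge\varepsilon$. Define the **realistic** schools of $i$ and the written-off schools by

$$R_i=\{s:x_{is}>t_s\},\qquad X=\{s:\kappa_s<t_s\}.$$

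**Lemma 5.** *We have $\mathbb E\sum_{s\in X}q_s\le2\varepsilon n$. Every robust blocking pair $(i,s)$ with $s\notin X$ has $s\in R_i\cap M_i$.*

*Proof.* Each school belongs to $X$ with probability at most $\varepsilon$, and it can do so only if $t_s>-\infty$. In that case $\mathbb P(\kappa_s=-\infty)<1/2$, so by Roth (1986) the school is full with probability at least $1/2$. At most $n$ students are assigned, so these schools have total capacity at most $2n$. This proves the first claim.

For the second, $x_{is}>\kappa_s\ge t_s$, and Lemma 2(ii) applies. ∎

**Lemma 6.** *Let $\varphi_{is}\in[0,1]$ be functions of $\omega_i$ such that $\varphi_{is}\ge\varphi_{is'}$ whenever $u_{is}\ge u_{is'}$. Let $g_{is}=\varphi_{is}\mathbf 1\{i\in\mathrm{Un}(I)\}$. Let $\zeta_i\in[0,1]$ be a function of $\tau_i$ such that*

$$\mathbb E[g_{is}\mathbf 1\{s\in M_i\}\mid\tau_i]\le\zeta_i\quad\text{for all }s.$$

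*Then there are sets $K_i\subseteq R_i$, depending only on $\tau_i$, such that*

$$\sum_i\mathbb E\max_{s\in R_i\cap M_i}g_{is}\ \le\ \sum_i\mathbb E\Big[\zeta_i|K_i|+\max_{s\in R_i\setminus K_i}g_{is}\Big]\ \le\ \frac2\varepsilon\sum_i\mathbb E\zeta_i+2\gamma n.\tag{2}$$

*Proof.* Let $\mathbf J$ be as in Lemma 4, and define

$$a_{is}=\mathbb E[\varphi_{is}\mathbf 1\{i\in\mathrm{Un}(\mathbf J)\}\mid\tau_i],\qquad K_i=\{s\in R_i:a_{is}>2\zeta_i/\varepsilon\}.$$

The first inequality in (2) follows by bounding the maximum over $K_i\cap M_i$ by a sum. For the second, we treat the two terms in turn.

*Schools in $K_i$.* Fix a school $s$, and set

$$r_s=\sum_i\mathbb E[\zeta_i\mathbf 1\{s\in K_i\}],\qquad Y(J)=\sum_{i\in\mathrm{Un}(J)}\varphi_{is}\mathbf 1\{s\in K_i\}.$$

By Lemma 1, $Y$ satisfies the hypothesis of Lemma 4. By the definition of $K_i$, we have $\mathbb E\,Y(\mathbf J)\ge2r_s/\varepsilon$.

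Let $G=\{\kappa_s\le t_s\}$, which has probability at least $\varepsilon$. On $G$, if $s\in K_i$ then $x_{is}>\kappa_s$, and so $s\in M_i$ by Lemma 2(ii). Hence

$$\mathbb E[Y(I)\mathbf 1_G]\le\sum_i\mathbb E\big[g_{is}\mathbf 1\{s\in M_i\}\mathbf 1\{s\in K_i\}\big]\le r_s.$$

Lemma 4 now gives $2r_s/\varepsilon\le r_s/\varepsilon+\ln(1/\varepsilon)/\gamma$, that is, $r_s\le\gamma$. Summing over the $m\le n$ schools, $\sum_i\mathbb E[\zeta_i|K_i|]\le\gamma n$.

*Schools outside $K_i$.* Let $s(i)$ be a best school for $i$ in $R_i\setminus K_i$, omitting the students for whom this set is empty. This school depends only on $\tau_i$, and it attains the maximum of $g_{is}$ over $R_i\setminus K_i$. By Lemma 1, $|\mathrm{Un}(I)\setminus\mathrm{Un}(\mathbf J)|\le|I\setminus\mathbf J|$, whose mean is $\gamma n$. Therefore

$$\sum_i\mathbb E\,g_{i,s(i)}\le\sum_i\mathbb E\,a_{i,s(i)}+\gamma n\le\frac2\varepsilon\sum_i\mathbb E\zeta_i+\gamma n.\qquad∎$$

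**Proof of Theorems 1 and 2(i).** Fix an equilibrium, and let

$$\eta_i(z,\tau_i)=\max_s\mathbb E\big[(u_{is}-U_i)^+\mathbf 1\{s\in M_i\}\mid z,\tau_i\big].$$

By (1), $\mathbb P(z\mid\tau_i)\,\eta_i(z,\tau_i)\le1/k$ for each $z$. Summing over states gives

$$\mathbb E\,\eta_i\le|Z|/k.\tag{3}$$

For Theorem 1, apply Lemma 6 in each state with $\varphi_{is}=(u_{is}-o_i)^+$ and $\zeta_i=\eta_i$. Then $g_{is}$ equals $(u_{is}-U_i)^+$ if $i$ is unassigned, and zero otherwise. Write off $X$, and use Lemma 5, (2) and (3). With $\delta=1$, this bounds $\mathbb E\,\mathcal I^*_\emptyset$ by

$$2\varepsilon n+\frac{2|Z|n}{k\varepsilon}+\frac{2\gamma n}{\delta}.\tag{4}$$

For Theorem 2(i), write $F_i(y)$ for the distribution function of $o_i$. The measure $\delta F_i(y)\,dy$ on $[0,1]$ is at most the law of $o_i$. It therefore has a density $\psi_i$, with values in $[0,1]$, with respect to that law. Take $\varphi_{is}=\psi_i(o_i)\mathbf 1\{o_i<u_{is}\}$.

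Condition on everything except $o_i$. This fixes $M_i$ and $B_i$. By Lemma 2(i), $g_{is}=\psi_i(o_i)\mathbf 1\{B_i\le o_i<u_{is}\}$. If $u_{is}>B_i$, its conditional mean is

$$\delta\int_{B_i}^{u_{is}}F_i(y)\,dy=\delta\,\mathbb E_{o_i}\big(u_{is}-\max(o_i,B_i)\big)^+=\delta\,\mathbb E_{o_i}(u_{is}-U_i)^+.\tag{5}$$

If $u_{is}\le B_i$, both conditional means are zero. So Lemma 6 applies with $\zeta_i=\delta\eta_i$.

The best school in $R_i\cap M_i$ does not depend on $o_i$, and it maximizes both $g_{is}$ and $(u_{is}-U_i)^+$ over that set. Thus (5) also gives

$$\mathbb E\max_{s\in R_i\cap M_i}(u_{is}-U_i)^+=\frac1\delta\,\mathbb E\max_{s\in R_i\cap M_i}g_{is}.$$

By Lemma 5, (2) and (3), $\mathbb E\,\mathcal I^*$ is at most (4).

It remains to choose $\varepsilon$. Let $\rho=(|Z|\ln k/(\delta^2k))^{1/3}$. Instability never exceeds $n$, so we may assume $\rho\le1/6$. Take

$$\varepsilon=\frac{|Z|}{k\rho}=\frac{\delta^2\rho^2}{\ln k}.$$

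Then $1/k\le\varepsilon\le1/2$, so $\varepsilon\le\gamma\le\sqrt{\varepsilon\ln k}=\delta\rho$. Each term of (4) is at most $2\rho n$. ∎

**Proof of Theorem 2(ii).** If $k\ge m$, Lemmas 2(ii) and 3 show that almost surely there is no robust pair. So assume $k<m\le n$. Set

$$\varepsilon=k^{-2/3},\qquad\Delta=5\sqrt{\ln\ln k/\ln k},\qquad p=(\Delta/4)^{5/\Delta^2}.$$

Throughout, $k$ is large enough in terms of $\delta$. Then $\ln(4/\Delta)\le\frac12\ln\ln k$, and so $p\ge k^{-1/10}$.

Call $\tau=(\xi,o,L)$ an *application*, where $\xi$ collects the student's scores and utilities. In a symmetric equilibrium, applications are independent and identically distributed. Let $\pi_N(\tau)$ be the probability that $\tau$ is unassigned when it competes with $N$ independent applications. Let $\pi=\pi_{n-1}$, and let $\bar\pi$ be the mean of $\pi_N$ when $N$ is Poisson with mean $n$.

*Step 1: Poisson approximation.* By Lemma 1, $\pi_N(\tau)$ is nondecreasing in $N$. Also, $(N+1)\mathbb E\pi_N$ is the expected number of unassigned students among $N+1$, which grows by at most 1 with each added student. Hence $\mathbb E(\pi_N-\pi)\le(N+1-n)/n$ for each fixed $N\ge n-1$. Averaging over $N$,

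$$\mathbb E(\bar\pi-\pi)^+\le(\sqrt n+1)/n\le2/\sqrt k.$$

*Step 2: Good applications.* Apply Lemma 6 with $\varphi_{is}=(u_{is}-o_i)^+$ and $\zeta_i=1/k$, as (1) allows. By symmetry, $K_i=K(\tau_i)$ for a single function $K$. Let $y(\tau)$ be the highest utility of a realistic school outside $K(\tau)$, or 0 if there is none. Define

$$\Lambda(\tau)=|K(\tau)|/k+(y(\tau)-o)^+\pi(\tau)+(\bar\pi(\tau)-\pi(\tau))^+.$$

By (2) and Step 1, $\mathbb E\Lambda=O(k^{-1/3}\sqrt{\ln k})$. Call $\tau$ *good* if $\Lambda(\tau)\le\Delta p/2$. By Markov's inequality, $\mathbb P(\tau\text{ is not good})\le k^{-1/5}$.

Call $\xi$ *typical* if $\mathbb P(\tau\text{ is not good}\mid\xi)<\delta\Delta$. Again by Markov's inequality, $\xi$ is atypical with probability at most $k^{-1/5}/(\delta\Delta)\le\Delta$. If $\xi$ is typical, dispersion implies that every interval of length $\Delta$ in $[0,1]$ contains the outside option of some good application with the same $\xi$.

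*Step 3: A student with typical $\xi$.* Fix such a student and her equilibrium application. Let $U$, $M$ and $R$ be her payoff, menu and realistic schools. We claim that

$$\mathbb E\max_{s\in R\cap M}(u_s-U)^+\le5\Delta.\tag{6}$$

Let $v$ be the least number with $\mathbb P(U\le v)\ge\Delta$. Since $\mathbb P(U<v)\le\Delta$,

$$\mathbb E(t-U)^+\le4\Delta\quad\text{whenever }t\le\min(1,v+3\Delta).\tag{7}$$

If $v+2\Delta>1$, then (7) with $t=1$ proves (6). Otherwise, choose a good application $\tau'=(\xi,o',L')$ with $o'\in[v+\Delta,v+2\Delta]$. It has the same scores, and therefore the same $M$ and $R$.

Each school $s$ retained by $\tau'$ has $u_s>v+\Delta$. So (1), applied to the original student, gives $\mathbb P(U\le v,\ s\in M)\le1/(k\Delta)$. Split these schools into at most $5/\Delta^2$ groups, each of size at most $k\Delta^2/2$. By a union bound, each group is disjoint from $M$ with probability at least $\Delta-\Delta/2=\Delta/2$.

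By Lemma 1, the event that a group is disjoint from $M$ is preserved when competitors are added. A Poisson variable with integer mean $n$ is at least $n$ with probability at least $1/2$. So with a Poisson number of competitors, each of these events has probability at least $\Delta/4$. The competitors then form a Poisson process, and the Harris inequality gives $\bar\pi(\tau')\ge p$.

Since $\tau'$ is good, it follows that $\pi(\tau')\ge p/2$. Using goodness again, $y(\tau')\le o'+\Delta\le v+3\Delta$ and $|K(\tau')|\le k\Delta$. By (1), the schools in $K(\tau')$ contribute at most $\Delta$ to the left side of (6). All other realistic schools have utility at most $y(\tau')$, so by (7) they contribute at most $4\Delta$. This proves (6).

Finally, Lemma 5 and Steps 2 and 3 give $\mathbb E\,\mathcal I^*\le n(2\varepsilon+\Delta+5\Delta)\le7\Delta n$. ∎

### Appendix C: Proofs of Theorems 3 and 4

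In all constructions, unspecified utilities are zero. Each lower bound comes from a family of disjoint blocking pairs.

**Proof of Theorem 3.** There are $n/2\ge2$ districts, each with two one-seat schools $a$ and $b$. Each student independently draws a uniform district, a uniform score in $[0,1]$ used by all schools, and a uniform outside option. With probability $1/2$ she is *flexible*, and values her district's $a$ at 1 and its $b$ at $1/2$. Otherwise she is *narrow*, and values only its $b$, at 1.

A narrow student lists $b$ in every equilibrium, because she is alone in her district with positive probability. It is then her only retained school.

A flexible student with score at least $0.9$ has the top score in her district with probability at least $0.8$. In that event she obtains her first retained school. If her outside option is below $1/2$, putting $a$ first thus yields at least $0.8$, and any other list yields at most $0.6$. If her outside option is at least $1/2$, she withdraws from $b$, and any list containing $a$ is optimal. So under either timing, $a$ heads her retained list.

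Consider the event that a district has exactly three students, as follows. Two are flexible, with scores at least $0.9$ and outside options below $1/4$. One is narrow, with score below $0.9$. The probability of this event is bounded below by an absolute constant.

In this event, the first round gives $a$ to the top flexible student and $b$ to the narrow one. The other flexible student is unassigned and blocks with $b$, with a loss of at least $1/4$. Pairs from different districts are disjoint. ∎

For Theorem 4, recall that $GS^k$ is serial dictatorship under a common priority. In every equilibrium, a student who values at most $k$ schools almost surely obtains the best one available at her turn, provided it beats her outside option. For $w\in\{0,1\}^d$ and a coordinate $r$ with $w_r=1$, call $w-e_r$ a *lower neighbor* of $w$, where $e_r$ is the $r$th unit vector.

**Proof of Theorem 4(i).** Let $\rho=1/(2k)$, fix an integer $d>8k^2/\rho^{k-1}$, and let $T$ be large.

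*Lines.* For each $w\in\{0,1\}^d$ there is a line of one-seat schools $s(w,1),\dots,s(w,T+k-1)$, and there are students $i(w,1),\dots,i(w,T)$. The *window* of $i(w,t)$ consists of the schools $s(w,t+j)$ for $0\le j<k$. She values them at

$$v_0=1,\qquad v_j=\frac{k-j}{2(k-1)}\quad(j\ge1).$$

If $t\ge k$, she also values $s(w',t)$ at $3/4$ for each lower neighbor $w'$ of $w$. Line students have the lowest priorities. Among them, a smaller $t$ comes first, and for equal $t$ a vertex with more ones comes first.

*Gates.* A gate has a set of $h$ line schools as *targets*, and its own school with capacity $C+h$. It has $N$ students who independently value this school at 1 or 0, with equal probability. After them in priority come $h$ *carriers*, one per target. Each carrier values the gate school at 1 and her target at $1/2$.

If at most $C$ of the $N$ students want the gate school, all carriers stay there and the gate is *off*. If at least $C+h$ want it, all its targets are taken by carriers and the gate is *on*. By the central limit theorem, $N$ and $C$ can be chosen so that these two events have probabilities arbitrarily close to any prescribed $\alpha$ and $1-\alpha$.

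We use two kinds of gates, all independent:

- For $j=1,\dots,k-1$, *common* gate $j$ targets every $s(w,j)$, and has $\alpha=\rho$.
- For $r=1,\dots,d$, *directional* gate $r$ targets every $s(w,1)$ with $w_r=1$, and has $\alpha=1/d$.

We compute with these nominal probabilities. The comparisons below are strict and do not involve $T$, so they remain valid for sufficiently accurate gates. Types are independent, and $m\le n$.

Let $O_w\le k-1$ be the number of schools of line $w$ taken by carriers.

*Claim.* In every equilibrium, $i(w,t)$ obtains the $t$th school of line $w$ that is not taken by a carrier. For $t\ge k$, this school is $s(w,t+O_w)$.

We argue by induction on priority. For $t<k$, she values only her window, and the stated school is its best available member.

For $t\ge k$, the induction hypothesis gives two facts about her turn. The school $s(w,t+j)$ is available exactly when $j\ge O_w$. For a lower neighbor $w'$, the school $s(w',t)$ is available exactly when $O_{w'}=0$. So listing her window in order yields $v_{O_w}$.

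Compare this with a list that omits some $s(w,t+j)$. With probability at least $\rho^{k-1}/4$, common gates $1,\dots,j$ are on and all other gates are off. Then $O_{w'}=j$ for every vertex $w'$, and the omission costs her at least $1/(2k)$.

The alternative list can do better than the window only if it contains some $s(w-e_r,t)$ with $O_{w-e_r}=0<O_w$. This requires directional gate $r$ to be on. Her expected gain from such schools is thus at most $k/d<\rho^{k-1}/(8k)$, which is less than her expected cost. So every best response lists the whole window and, by Lemma 3, yields its best available school. This proves the claim.

With probability $(1-\rho)^{k-1}(1-1/d)^{d-1}>1/6$, exactly one gate is on and it is directional, say gate $r$. Then $O_w=w_r$ for every $w$. For $w_r=1$ and $k\le t\le T$, student $i(w,t)$ obtains utility $1/2$. The school $s(w-e_r,t)$ goes to $i(w-e_r,t)$, who has lower priority. This gives $2^{d-1}(T-k+1)$ disjoint blocking pairs, each with loss $1/4$.

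The number of gate students does not depend on $T$, so $n/(2^dT)\to1$ as $T\to\infty$. Hence $\mathbb E\,\mathcal I^*\ge n/50$ for large $T$. ∎

**Proof of Theorem 4(ii).** Let $d=12k$, and let $z$ be uniform on $\{1,\dots,d\}$. For each $w\in\{0,1\}^d$ there is a school $s_w$ with three seats, and three *local* students who value it at $w_z$. There is also one *outsider*, who values at 1 the schools of the lower neighbors of $w$. Local students have priority over outsiders, and outsiders have no information about $z$. Thus $n=4\cdot2^d$.

In equilibrium, local students fill the schools with $w_z=1$ and take no other seats. The $2^d$ outsiders can fill at most $2^d/3$ of the other $2^{d-1}$ schools. So at least $2^d/6$ schools $s_{w'}$ with $w'_z=0$ have an empty seat.

Pair each such school with the outsider at $w'+e_z$. Every other school that she values is filled by local students. Unless she listed $s_{w'}$, she is unassigned and the pair is blocking.

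Her list is independent of $z$. So the expected number of vertices $w$ with $w_z=1$ whose outsider lists $s_{w-e_z}$ is at most $2^dk/d=2^d/12$. This leaves at least $2^d/12$ disjoint blocking pairs in expectation. An outsider's outside option almost surely does not affect the matching, so each pair has expected loss $1/2$. Hence $\mathbb E\,\mathcal I^*_\emptyset\ge2^d/24=n/96$. ∎

**Proof of Theorem 4(iii).** There are $2k$ one-seat schools. Each has a local student who values it at $1-1/(2k)$. In equilibrium she lists it, and she withdraws with probability $1/(2k)$. One further student, with the lowest priority, values every school at 1.

Whatever she lists, all her listed schools are taken with probability at least $(1-1/(2k))^k\ge1/2$. Independently, some unlisted school is empty with probability at least $1-e^{-1/2}>0.39$. When both events occur, she is unassigned and blocking, with expected loss $1/2$. Since $n=2k+1\le3k$, we obtain $\mathbb E\,\mathcal I^*_\emptyset\ge0.097\ge n/(32k)$. ∎

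Corollary 1 follows from Theorems 2(i), 3 and 4(iii), because $\mathcal I^*=\mathcal I$ under a common priority and the uniform distribution is $\delta$-dispersed for every $\delta\le1$.
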